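\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Pointwise Bounds and a Liouville Theorem for the One-Dimensional
Parabolic Lane--Emden System with Arbitrary Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of the system
\[
u_t-u_{xx}=v^p,\qquad v_t-v_{xx}=u^q
\]
whose components attain their spatial maxima at $x=0$, for example
symmetric decreasing solutions. For all $p,q>0$ with $pq>1$ we prove
that the only such solution in $\R\times\R$ is zero. This is the
one-dimensional parabolic Lane--Emden conjecture for this class of
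solutions. It gives universal bounds as $t\to0^+$ and the type I blow-up
rate, with no upper restriction on the exponents. The proof uses no
Lyapunov functional. It rests on logarithmic estimates for
supertemperatures which are large along a line.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is about pointwise bounds for $C^{2,1}$ nonnegative solutions of
\begin{equation}\label{sys}
\begin{aligned}
u_t-\Delta u&=v^p\\
v_t-\Delta v&=u^q
\end{aligned}
\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open, $p,q>0$ and $pq>1$. The scaling
exponents of \eqref{sys} are
\begin{equation}\label{ab}
\alpha=\frac{p+1}{pq-1},\qquad \beta=\frac{q+1}{pq-1};
\qquad\text{thus}\quad p\beta=1+\alpha,\quad q\alpha=1+\beta .
\end{equation}

Ghergu and Taliaferro \cite{GT} treated the inequalities
$0\le u_t-\Delta u\le v^p$, $0\le v_t-\Delta v\le u^q$. They found
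optimal bounds as $t\to0^+$ when $\max\{\alpha,\beta\}>n/2$. They also
showed that there is no bound of any kind when
$\max\{\alpha,\beta\}<n/2$. This leads to the following question.
\medskip

\noindent{\bf Question 1}. In the range where the inequalities admit no
bound, do the equations \eqref{sys} still force
\begin{equation}\label{rates}
u=O(t^{-\alpha})\quad\text{and}\quad v=O(t^{-\beta})\qquad\text{as }t\to0^+
\end{equation}
in compact subsets of $\Omega$, together with the corresponding bounds
as $t\to T^-$?
\medskip

By the rescaling method of Pol\'a\v cik, Quittner and Souplet
\cite{PQS}, these bounds hold if \eqref{sys} has no nontrivial
nonnegative solution in $\R^n\times\R$. The \emph{parabolic Lane--Emden
conjecture} asserts that there is no positive solution in $\R^n\times\R$ when
\begin{equation}\label{hyp}
\frac1{p+1}+\frac1{q+1}>\frac{n-2}{n}.
\end{equation}
For $n\le2$ this is no restriction.

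For $p=q$ the conjecture reduces to a scalar statement, proved in full by
Quittner \cite{Q}. For $p\neq q$ the system is not a gradient system.
Nonexistence holds in the Fujita range $\max\{\alpha,\beta\}\ge n/2$ by
Escobedo and Herrero \cite{EH}. It also holds in a small neighborhood of
each subcritical point of the diagonal; see \cite[Section 1.1]{GPWY} and
the related work \cite{Z}. For blow-up rates in the Fujita range see
\cite{AHV}, and for solutions increasing in time see \cite{D}. The type I
rate is a hypothesis in the study of radially decreasing solutions in
\cite{S2}.

The closest earlier work is that of Guo, Peng, Wang and Yuan
\cite{GPWY}. They constructed a Lyapunov functional when
$\min\{p,q\}\le2$ and proved the conjecture under that condition, which
follows from \eqref{hyp} if $n\ge6$. They also showed that no functional
of their form is available when both exponents exceed $2$
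\cite[Remark 2.1]{GPWY}. In dimension one their range lies inside the
Fujita range. So for $n=1$, as far as we know, Question 1 has been open
for every pair $(p,q)$ away from the diagonal, even for symmetric
decreasing solutions.

We answer it for all exponents when $n=1$ and the solution is
\emph{centered}, by which we mean that
\begin{equation}\label{cent}
u(x,t)\le u(0,t)\quad\text{and}\quad v(x,t)\le v(0,t)
\qquad\text{for all }x,t.
\end{equation}

\begin{rem}
This falls short of the full conjecture. We prove nothing for $n\ge2$,
and for $n=1$ we have not removed \eqref{cent}. On the other hand,
\eqref{cent} does not by itself produce bounds. The cutoff functions in
the proof of \cite[Theorem 2.4]{GT} can be taken symmetric decreasing,
and the arbitrarily large solutions of the inequalities built there are
then centered.
\end{rem}

The proof has three parts. First, on the line $x=0$ the combination
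$u+\text{const}\cdot|t|v^p$ is a subsolution of a scalar ordinary
differential equation. Hence it cannot decay faster than the
self-similar rate as $t\to-\infty$. Second, $u$ cannot stay far below
that rate, because $v$ would then be large enough to raise it. This
gives a lower bound, with an exact constant, for a particular weighted
geometric mean of $u$ and $v$. Third, the logarithm $w$ of that mean
satisfies $w_t-w_{xx}\ge\frac3{10}e^w$, and the lower bound in the past
forces such a function to blow up in the future.

The third part uses the law of the first passage time of Brownian motion,
in a way reminiscent of the $\cos\pi\rho$ theorem of function theory,
together with Kaplan's eigenfunction method \cite{K}. We also use the
comparison of components known from \cite{S1} in the elliptic case and
from \cite{NNP} in the parabolic case.

\section{Statement of results}\label{sec2}

From now on $n=1$ and $H=\partial_t-\partial_x^2$. By symmetry we may
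assume $p\le q$, so that $\alpha\le\beta$. The pairs with $0<p\le q$ and
$pq>1$ split into the two regions
\[
F=\Big\{p\le2+\frac3q\Big\}=\Big\{\beta\ge\frac12\Big\},\qquad
C=\Big\{p>2+\frac3q\Big\}=\Big\{\beta<\frac12\Big\}.
\]
Here $F$ is the Fujita range, and $C$ is the region called $C$ in
\cite{GT}. What is new below is the case $(p,q)\in C$.

Our main result is a Liouville theorem.

\begin{thm}\label{thm1}
Let $p,q>0$ and $pq>1$. If $(u,v)$ is a centered $C^{2,1}$ nonnegative
solution of
\begin{equation}\label{ent}
Hu=v^p,\qquad Hv=u^q\qquad\text{in }\R\times\R,
\end{equation}
then $u=v=0$.
\end{thm}

No boundedness, decay or monotonicity in time is assumed. The next
theorem answers Question 1 for centered solutions, with a constant that
does not depend on the solution. It also covers two-sided inequalities
of the kind that Taliaferro \cite{T} studied for a single function.

\begin{thm}\label{thm2}
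Let $p,q>0$ and $pq>1$. There are constants $a\in(0,1)$ and $C_0>0$,
depending only on $p$ and $q$, with the following property. If
$R,T\in(0,\infty]$ and $(u,v)$ is a centered $C^{2,1}$ nonnegative
solution of
\begin{equation}\label{two}
\begin{aligned}
av^p&\le Hu\le v^p\\
au^q&\le Hv\le u^q
\end{aligned}
\qquad\text{in }(-R,R)\times(0,T),
\end{equation}
then
\begin{equation}\label{univ}
u^{1/\alpha}+v^{1/\beta}\le C_0\Big(\frac1t+\frac1{T-t}+\frac1{R^2}\Big)
\qquad\text{in }(-R,R)\times(0,T).
\end{equation}
\end{thm}

Solutions independent of $x$ show that the rate in \eqref{univ} as
$t\to T^-$ is optimal. In the region $C$, so is the rate as $t\to0^+$.

\begin{thm}\label{thm3}
If $(p,q)\in C$, then \eqref{sys} has a centered positive solution in
$\R\times(0,\infty)$ such that $u(0,t)\ge ct^{-\alpha}$ and
$v(0,t)\ge ct^{-\beta}$ for some $c>0$ and all $t>0$.
\end{thm}

Finally we record the consequence for initial value problems.

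\begin{thm}\label{thm4}
Let $p,q\ge1$ and $pq>1$. Consider \eqref{sys} on $\Omega=\R$, or on
$\Omega=(-R,R)$ with homogeneous Dirichlet or Neumann conditions.
Suppose the initial data are bounded, nonnegative, even and
nonincreasing in $|x|$. If the solution blows up at a finite time $T$, then
\[
\|u(t)\|_\infty=O\big((T-t)^{-\alpha}\big),\qquad
\|v(t)\|_\infty=O\big((T-t)^{-\beta}\big)\qquad\text{as }t\to T^-.
\]
If it is global, then it satisfies \eqref{univ} with $T=\infty$, and with
$R=\infty$ when $\Omega=\R$.
\end{thm}

Section \ref{sec3} contains the estimates for supertemperatures, which
do not involve the system. Section \ref{sec4} reduces the system to the
situation treated there, and the theorems are proved in Section
\ref{sec5}.

\section{Logarithmic estimates for supertemperatures}\label{sec3}

Let $\Phi(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$. We write Gaussian integrals as
expectations, with $N$ and $N'$ independent standard normal variables.

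We call $w:\R\times\R\to\R$ \emph{admissible} if it is a finite sum
$w=\sum c_i\log z_i$, where $c_i\ge0$ and each $z_i$ is a bounded
positive $C^{2,1}$ function with $Hz_i\ge0$ in $\R\times\R$. Admissible
functions are bounded above, so their averages are well defined in
$[-\infty,\infty)$.

The goal of this section is the following theorem.

\begin{thm}\label{scalar}
Suppose $w$ is admissible and, for some $\tau_0>0$,
\begin{equation}\label{line}
w(0,-\tau)\ge-\log\tau\qquad\text{for all }\tau\ge\tau_0 .
\end{equation}
Then the inequality $Hw\ge\frac3{10}e^w$ cannot hold in all of $\R\times\R$.
\end{thm}

We need two lemmas. The first carries information away from the line $x=0$.

\begin{lem}\label{hit}
If $w$ is admissible, $x,t\in\R$ and $s>0$, then
\begin{align}
w(x,t)&\ge\E\, w\Big(0,\,t-\frac{x^2}{2N^2}\Big),\label{hit1}\\
w(x,t+s)&\ge\E\, w\big(x+\sqrt{2s}\,N',\,t\big).\label{hit2}
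\end{align}
\end{lem}

\begin{proof}
By Jensen's inequality it is enough to prove both inequalities with $w$
replaced by a bounded positive $z$ such that $Hz\ge0$. Then \eqref{hit2}
is the maximum principle for the Cauchy problem.

For \eqref{hit1} we may assume $x>0$. Let $\eta:\R\to[0,1]$ be continuous,
equal to $0$ on $(-\infty,t_0]$ and equal to $1$ on $[t_0+1,\infty)$. The
function
\[
\int_0^\infty\frac xs\,\Phi(x,s)\,\eta(t-s)\,z(0,t-s)\,ds
\]
is the bounded temperature in $(0,\infty)\times(t_0,\infty)$ with initial
values $0$ and boundary values $\eta z(0,\cdot)$. Hence it is at most
$z(x,t)$. Now let $t_0\to-\infty$, and note that $s\mapsto(x/s)\Phi(x,s)$
is the probability density of $x^2/(2N^2)$.
\end{proof}

Define
\[
\psi(y)=\E\log\frac{(y+\sqrt2\,N')^2}{2N^2}.
\]
Then $\psi$ is even, $\psi(0)=0$, and
\begin{equation}\label{cal}
\log t+\psi(x/\sqrt t)=\int_\R\Phi(x-\xi,t)\log\xi^2\,d\xi-\E\log(2N^2)
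\end{equation}
is a temperature for $t>0$. Therefore $\psi''+\frac y2\psi'=1$, so that
$\psi'(y)=e^{-y^2/4}\int_0^ye^{r^2/4}dr$. In particular
$|\psi'(y)|\le|y|$ and
\begin{equation}\label{psi}
\psi(y)\le y^2/2 .
\end{equation}

\begin{lem}\label{avg}
Suppose $w$ is admissible and satisfies \eqref{line}. Then
\begin{equation}\label{back}
\int_\R\Phi(x,\tau)\,w(x,-\tau)\,dx\ge-\log(4\tau)\qquad\text{for }\tau\ge\tau_0,
\end{equation}
and for every $R>0$,
\begin{equation}\label{forw}
\liminf_{t\to\infty}\ \min_{|y|\le R}
\big[w(y\sqrt t,\,t-\tau_0)+\log t+\psi(y)\big]\ge0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{line} and \eqref{hit1},
\begin{equation}\label{off}
w(x,-\tau)\ge-\E\log\Big(\tau+\frac{x^2}{2N^2}\Big)
\qquad\text{for }x\in\R,\ \tau\ge\tau_0 .
\end{equation}
Put $x=\sqrt{2\tau}\,N'$ and take expectations. This gives \eqref{back},
because in polar coordinates
\[
\E\log\Big(1+\frac{N'^2}{N^2}\Big)
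=-\frac1{2\pi}\int_0^{2\pi}\log\cos^2\theta\,d\theta=\log4 .
\]
Next, \eqref{hit2} and \eqref{off} with $\tau=\tau_0$ give
\[
w(y\sqrt t,\,t-\tau_0)+\log t\ge
-\E\log\Big(\frac{\tau_0}t+\frac{(y+\sqrt2\,N')^2}{2N^2}\Big).
\]
The last expectation is continuous in $y$ and decreases to $\psi(y)$ as
$t\to\infty$. By Dini's theorem the convergence is uniform on $[-R,R]$,
and \eqref{forw} follows.
\end{proof}

Since $\psi(0)=0$, the bound \eqref{line} on the distant past reappears
in the distant future with no loss in the constant. This is why Theorem
\ref{scalar} holds with a coefficient well below $1$.

\begin{proof}[Proof of Theorem \ref{scalar}]
Let $\rho(y)=e^{y^2/4}$. For $g_0(y)=e^{-3y^2/8}$ we have
\[
\frac{\int_\R (g_0')^2\rho\,dy}{\int_\R e^{-y^2/2}g_0^2\,\rho\,dy}
=\frac{\frac9{16}\int_\R y^2e^{-y^2/2}dy}{\int_\R e^{-y^2}dy}
=\frac{9\sqrt2}{16}<\frac45 .
\]
Cutting off $g_0$, we find $R>0$ such that the first eigenvalue $\mu$ of
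\[
-(\rho g')'=\mu e^{-y^2/2}\rho g\quad\text{in }(-R,R),\qquad g(\pm R)=0,
\]
satisfies $0<\mu<4/5$. Let $g$ be the positive eigenfunction with
$\int_{-R}^Rg\rho\,dy=1$. Since $3e/10>4/5$, we can fix $\vp>0$ with
\[
b:=\tfrac3{10}e^{-\vp}>\mu/e .
\]

Suppose for contradiction that $Hw\ge\frac3{10}e^w$ everywhere, and set
\[
\omega(y,s)=w(y\sqrt t,\,t-\tau_0)+\log t+\psi(y)+\vp,\qquad t=e^s .
\]
Because \eqref{cal} is a temperature, it follows from \eqref{psi} that
\begin{equation}\label{om}
\omega_s-\frac1\rho(\rho\omega_y)_y=tHw\ge b\,e^{-y^2/2}e^{\omega}.
\end{equation}
By \eqref{forw} there is $s_0$ such that $\omega(\pm R,s)\ge0$ for $s\ge s_0$.

Let $I(s)=\int_{-R}^R\omega g\rho\,dy$. Multiply \eqref{om} by $g\rho$ and
integrate by parts twice. The boundary term $-[\rho\omega g']_{-R}^R$ is
nonnegative for $s\ge s_0$. Using $\omega\le e^{\omega-1}$ and then
Jensen's inequality, we obtain
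\[
I'(s)\ge\int_{-R}^R(be^\omega-\mu\omega)e^{-y^2/2}g\rho\,dy
\ge\Big(b-\frac\mu e\Big)e^{-R^2/2}e^{I(s)}\qquad\text{for }s\ge s_0 .
\]
Thus the positive function $e^{-I}$ has derivative at most a negative
constant on $[s_0,\infty)$, which is impossible.
\end{proof}

\section{Preliminary lemmas}\label{sec4}

Throughout this section $(p,q)\in C$, so that
\[
0<\alpha\le\beta<\tfrac12\qquad\text{and}\qquad 2<p\le q,
\]
and $(u,v)$ is a bounded, positive, centered solution of
\begin{equation}\label{norm}
Hu=\alpha v^p,\qquad Hv=\beta u^q\qquad\text{in }\R\times\R .
\end{equation}
Since $pq\ne1$, the system \eqref{ent} takes this form when $u$ and $v$
are multiplied by suitable positive constants. We use \eqref{ab} freely.

The first lemma is a special case of \cite[Theorem 1.5]{NNP}. We include
the short proof.

\begin{lem}\label{sync}
We have $u^{1/\alpha}\le v^{1/\beta}$ in $\R\times\R$.
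\end{lem}

\begin{proof}
Let $\kappa=\alpha/\beta\le1$ and $D=u-v^\kappa$. By concavity,
$H(v^\kappa)\ge\alpha v^{\kappa-1}u^q$. Also $p=\kappa q+\kappa-1$. Hence,
wherever $D>0$,
\[
HD\le-\alpha v^{\kappa-1}\big(u^q-(v^\kappa)^q\big)\le-cD^q,
\qquad c=\alpha(\sup v)^{\kappa-1}.
\]
As $D$ is bounded, the maximum principle gives
$D(x,t)\le(c(q-1)(t-t_0))^{-1/(q-1)}$ for $t>t_0$. Let $t_0\to-\infty$.
\end{proof}

Choose $\tau_0>0$ with $\tau_0^\alpha u(0,0)\ge1+\alpha$. After a
translation in time we may then assume that
\begin{equation}\label{start}
u(0,-\tau_0)\ge(1+\alpha)\tau_0^{-\alpha}.
\end{equation}
For $\tau\ge\tau_0$ define
\[
X(\tau)=\tau^\alpha u(0,-\tau),\qquad Y(\tau)=\tau^{1+\alpha}v(0,-\tau)^p .
\]
For the explicit solution $(|t|^{-\alpha},|t|^{-\beta})$ of the system in
$t<0$, both quantities equal $1$. The next lemma shows that any deficit in
$X$ is paid for by an excess in $Y$.

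\begin{lem}\label{axis}
For $\tau\ge\tau_0$ we have $X+\alpha Y\ge1+\alpha$ and $Y\ge1$.
\end{lem}

\begin{proof}
In this proof $u$ and $v$ are evaluated at $x=0$. There \eqref{cent} gives
$u_{xx}\le0$ and $v_{xx}\le0$, so $u_t\le\alpha v^p$ and
$v_t\le\beta u^q$. For $t<0$ let
\[
S(t)=\frac{u+\alpha|t|v^p}{1+\alpha}.
\]
By Lemma \ref{sync}, $u^q=u^{1/\alpha}u^{\beta/\alpha}\le u^{1/\alpha}v$. Hence
\[
S'=\frac{u_t-\alpha v^p+\alpha p|t|v^{p-1}v_t}{1+\alpha}
\le\alpha|t|v^{p-1}u^q
\le\alpha\,u^{1/\alpha}|t|v^p
\le\alpha S^{1+1/\alpha},
\]
where the last step is the weighted arithmetic-geometric mean inequality.
Thus $S^{-1/\alpha}+t$ is nondecreasing. By \eqref{start} it is
nonpositive at $t=-\tau_0$, and hence for all $t\le-\tau_0$. This is the
first assertion.

Lemma \ref{sync} also gives $X\le Y^{\alpha/(1+\alpha)}$. So $Y<1$ would
imply $X<1$, contrary to the first assertion.
\end{proof}

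For $Z\ge0$ let
\[
L(Z)=\log\Big(1+\frac{1-e^{-\alpha Z}}{\alpha}\Big)
=\log\Big(1+\int_0^Ze^{-\alpha r}dr\Big).
\]
This function is increasing and concave, and $L(0)=0$. The quotient
$L(Z)/Z$ is nonincreasing both in $Z$ and in $\alpha$.

\begin{lem}\label{num}
Let $K>0$ and $k=L(K)/K$. If
\begin{equation}\label{Kineq}
(k+\alpha)K\le(1+\alpha+k)\log4,
\end{equation}
then $k\ge1/4$.
\end{lem}

\begin{proof}
Let $K_1=\frac{5+4\alpha}{1+4\alpha}\log4$, which decreases with $\alpha$.
We claim that $L(K_1)\ge K_1/4$. By the monotonicity just noted, the claim
holds for all $\alpha$ in an interval $(\alpha_-,\alpha_+]$ if there is a
number $\bar K\ge K_1(\alpha_-)$ with
$(1-e^{-\alpha_+\bar K})/\alpha_+\ge e^{\bar K/4}-1$. The following table
provides such numbers.
\[
\begin{array}{c|c|c|c|c}
(\alpha_-,\alpha_+]&K_1(\alpha_-)&\bar K&
(1-e^{-\alpha_+\bar K})/\alpha_+&e^{\bar K/4}-1\\ \hline
(0,1/10]&<6.94&7&>5.03&<4.76\\
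(1/10,1/4]&<5.35&5.4&>2.96&<2.86\\
(1/4,1/3]&<4.16&4.2&>2.25&<1.86\\
(1/3,1/2]&<3.77&3.8&>1.70&<1.59
\end{array}
\]
Now suppose $k<1/4$. Then \eqref{Kineq} and the claim give
\[
L(K)+\alpha K\le\Big(\frac54+\alpha\Big)\log4
=\Big(\frac14+\alpha\Big)K_1\le L(K_1)+\alpha K_1 .
\]
Hence $K\le K_1$, and so $k\ge L(K_1)/K_1\ge1/4$, a contradiction.
\end{proof}

Lemma \ref{axis} bounds an arithmetic mean of $X$ and $Y$ from below.
To apply the results of Section \ref{sec3} we need the same bound for a
geometric mean. This is the central step.

\begin{lem}\label{geo}
For $\tau\ge\tau_0$ we have $YX^{1/(4\alpha)}\ge1$.
\end{lem}

\begin{proof}
For $\tau\ge\tau_0$ let
\[
m(\tau)=\tau^\alpha\int_\R\Phi(x,\tau)u(x,-\tau)\,dx,\qquad
h(\tau)=\tau^{1+\alpha}\int_\R\Phi(x,\tau)v(x,-\tau)^p\,dx .
\]
By \eqref{cent}, $X\ge m$. Differentiating Duhamel's formula for $u(0,0)$
with respect to the initial time $-\tau$, we get
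\begin{equation}\label{mode}
(\tau^{-\alpha}m)'=-\alpha\tau^{-1-\alpha}h,\qquad\text{that is,}\qquad
\tau m'=\alpha(m-h).
\end{equation}

\noindent{\bf Step 1}. For any $k\ge0$,
\begin{equation}\label{imp}
YX^{k/\alpha}\ge1\ \text{ on }[\tau_0,\infty)\quad\Longrightarrow\quad
hm^{k/\alpha}\ge4^{-(1+\alpha+k)}\ \text{ on }[\tau_0,\infty).
\end{equation}
Indeed, the hypothesis says that the admissible function
\begin{equation}\label{wk}
w_k=\frac{p\log v+(k/\alpha)\log u}{1+\alpha+k}
\end{equation}
satisfies \eqref{line}. By Jensen's inequality and \eqref{back},
\[
\log\int_\R\Phi(x,\tau)v(x,-\tau)^p\,dx
+\frac k\alpha\log\int_\R\Phi(x,\tau)u(x,-\tau)\,dx
\ge-(1+\alpha+k)\log(4\tau),
\]
which is the conclusion.
\medskip

\noindent{\bf Step 2}. By Lemma \ref{axis} we may take $k=0$ in
\eqref{imp}, so $h\ge4^{-1-\alpha}$. Integrating \eqref{mode} over
$(\tau,\infty)$ then gives $m\ge4^{-1-\alpha}$. Hence
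\[
\ell:=\inf_{\tau\ge\tau_0}m(\tau)>0,\qquad\text{and}\qquad X\ge\ell .
\]
If $\ell\ge1$, then $X\ge1$ and $Y\ge1$, and the lemma holds. Otherwise
write $\ell=e^{-\alpha K}$ with $K>0$, and let $k=L(K)/K$. We claim that
\begin{equation}\label{chord}
YX^{k'/\alpha}\ge1\ \text{ on }[\tau_0,\infty)\qquad\text{for every }k'\in[0,k].
\end{equation}
This is clear where $X\ge1$, since $Y\ge1$. Elsewhere $X=e^{-\alpha Z}$
with $0<Z\le K$. Then Lemma \ref{axis} and the concavity of $L$ give
$\log Y\ge L(Z)\ge kZ\ge k'Z$, as claimed.
\medskip

\noindent{\bf Step 3}. For $\vp>0$ let $\tau_\vp$ minimize
$m(\tau)+\vp\log\tau$ on $[\tau_0,\infty)$. Then $m(\tau_\vp)\to\ell$ as
$\vp\to0$. Also $\tau_\vp m'(\tau_\vp)\ge-\vp$, even if
$\tau_\vp=\tau_0$. So by \eqref{mode},
\[
h(\tau_\vp)\le m(\tau_\vp)+\vp/\alpha .
\]
By \eqref{chord} we may apply \eqref{imp}. Evaluating at $\tau_\vp$ and
letting $\vp\to0$, we obtain
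\[
\ell^{\,1+k/\alpha}\ge4^{-(1+\alpha+k)}.
\]
This is \eqref{Kineq}. Thus $k\ge1/4$ by Lemma \ref{num}, and
\eqref{chord} with $k'=1/4$ completes the proof.
\end{proof}

\begin{lem}\label{super}
The function $w=w_{1/4}$ defined by \eqref{wk} satisfies
$Hw\ge\frac3{10}e^w$ in $\R\times\R$.
\end{lem}

\begin{proof}
Let $U=\alpha^{-1}\log u$, $V=\beta^{-1}\log v$ and $z=V-U$. Then $z\ge0$
by Lemma \ref{sync}, and
\[
w=(1-\gamma)V+\gamma U,\qquad
\gamma=\frac1{5+4\alpha}\in\Big(\frac17,\frac15\Big).
\]
Since $HU\ge v^p/u=e^{V+\alpha z}$ and $HV\ge u^q/v=e^{U-\beta z}$, we have
\begin{equation}\label{Fz}
e^{-w}Hw\ge(1-\gamma)e^{-(1-\gamma+\beta)z}+\gamma e^{(\gamma+\alpha)z}
\ge\tfrac45e^{-3z/2}+\gamma e^{(\gamma+\alpha)z}.
\end{equation}

\noindent{\bf Case I}. Suppose $0\le z\le1$. Then the right side of
\eqref{Fz} is at least $\frac45e^{-3/2}+\frac17>0.32$.
\medskip

\noindent{\bf Case II}. Suppose $z\ge1$. From
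$\gamma\ge\frac15e^{-4\alpha/5}$ and $\gamma\ge\frac15-\frac4{25}\alpha$ we get
\[
\gamma e^{(\gamma+\alpha)z}\ge
\frac15\exp\Big(\frac z5+\frac{21}{25}\alpha z-\frac45\alpha\Big)\ge\frac15e^{z/5}.
\]
Hence, by the weighted arithmetic-geometric mean inequality, the right
side of \eqref{Fz} is at least
\[
\frac2{17}\Big(\frac{34}5e^{-3z/2}\Big)+\frac{15}{17}\Big(\frac{17}{75}e^{z/5}\Big)
\ge\frac{17}{75}\,30^{2/17}>0.33 .\qedhere
\]
\end{proof}

\section{Proofs}\label{sec5}

We begin with the bounded case of Theorem \ref{thm1}.

\begin{pro}\label{bdd}
Let $p,q>0$ and $pq>1$. Every bounded, centered, $C^{2,1}$ nonnegative
solution of \eqref{ent} is zero.
\end{pro}

\begin{proof}
Let $(p,q)\in F$. Escobedo and Herrero \cite{EH} proved that if $pq>1$ and
$\max\{\alpha,\beta\}\ge n/2$, then every nontrivial nonnegative solution
of the Cauchy problem for \eqref{sys} with bounded continuous data blows
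up in finite time. The proposition follows in this case.

Let $(p,q)\in C$, and suppose the solution is not zero. Then $u$ and $v$
are positive. Indeed, if one of them vanishes at a point $(x_0,t_0)$, it
vanishes for all $t\le t_0$ by the strong maximum principle. By
\eqref{ent} so does the other. Since $p,q>1$, uniqueness of bounded
solutions then gives $u=v=0$ for all $t$.

We may therefore pass to \eqref{norm} and arrange \eqref{start}. The
function $w_{1/4}$ is admissible, and it satisfies \eqref{line} by Lemma
\ref{geo}. Lemma \ref{super} now contradicts Theorem \ref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the doubling argument of \cite{PQS}, in the time variable only.
Suppose the theorem is false. Then for each $j\ge2$ there is a centered
solution $(u_j,v_j)$ of \eqref{two}, with $a=1-1/j$, in some rectangle
$(-R_j,R_j)\times(0,T_j)$, and there is a time $t_j$, such that
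\begin{equation}\label{big}
M_j(t_j)>4j\Big(\frac1{t_j}+\frac1{T_j-t_j}+\frac1{R_j^2}\Big),
\end{equation}
where $M_j(t)=u_j(0,t)^{1/\alpha}+v_j(0,t)^{1/\beta}$.

Start at $s=t_j$. If some $t$ with $|t-s|\le j/M_j(s)$ has
$M_j(t)>2M_j(s)$, replace $s$ by $t$ and repeat. All times considered in
this process lie within $2j/M_j(t_j)$ of $t_j$. By \eqref{big} they lie in
a compact subinterval of $(0,T_j)$, where $M_j$ is bounded. So the process
stops at a time $s_j$ such that
\[
r_j^{-2}:=M_j(s_j)\ge M_j(t_j)\qquad\text{and}\qquad
M_j(t)\le2r_j^{-2}\ \text{ for }|t-s_j|\le jr_j^2 .
\]
Also $R_j^2\ge4jr_j^2$ by \eqref{big}. Hence the functions
\[
\tilde u_j(x,t)=r_j^{2\alpha}u_j(r_jx,\,s_j+r_j^2t),\qquad
\tilde v_j(x,t)=r_j^{2\beta}v_j(r_jx,\,s_j+r_j^2t)
\]
form a centered solution of \eqref{two} for $x^2<j$, $|t|<j$. There
$\tilde u_j^{1/\alpha}+\tilde v_j^{1/\beta}\le2$, and this sum equals $1$
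at the origin.

By interior parabolic $L^r$ estimates, a subsequence converges locally
uniformly in $\R\times\R$. The limit is bounded, centered, nonnegative and
not zero. Since $a\to1$, it solves \eqref{ent} in the sense of
distributions. It is H\"older continuous, and hence $C^{2,1}$ by the
Schauder estimates. This contradicts Proposition \ref{bdd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $(x,t)$ and apply Theorem \ref{thm2} in $\R\times(t-r,t+r)$. This gives
$u(x,t)^{1/\alpha}+v(x,t)^{1/\beta}\le2C_0/r$. Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the standard iteration with small homogeneous data. For
$0<\kappa<1/2$ let
\[
E_\kappa(x,t)=\int_\R\Phi(x-\xi,t)|\xi|^{-2\kappa}d\xi,\qquad
Jf(x,t)=\int_0^t\!\!\int_\R\Phi(x-\xi,t-s)f(\xi,s)\,d\xi\,ds .
\]
The function $E_\kappa$ is comparable to $(x^2+t)^{-\kappa}$. We claim
that there is a constant $C_1$ with
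\[
J(E_\beta^p)\le C_1E_\alpha\qquad\text{and}\qquad J(E_\alpha^q)\le C_1E_\beta .
\]

For the first inequality we may take $t=1$ by scaling, and we may replace
$E_\beta^p$ by $(\xi^2+s)^{-1-\alpha}$. For $s\le1/2$ we have
$\Phi(\cdot,1-s)\le\sqrt2\,\Phi(\cdot,1)$, and
$\int_0^\infty(\xi^2+s)^{-1-\alpha}ds=|\xi|^{-2\alpha}/\alpha$. So these
$s$ contribute at most $\sqrt2E_\alpha(x,1)/\alpha$. The values $s\ge1/2$
contribute at most a constant times $(1+x^2)^{-1-\alpha}$. The second
inequality is proved in the same way.

Set $u_0=v_0=0$ and
\[
u_{j+1}=\vp E_\alpha+J(v_j^p),\qquad v_{j+1}=\vp E_\beta+J(u_j^q).
\]
Since $p,q>1$, for small $\vp>0$ these sequences increase and stay below
$2\vp E_\alpha$ and $2\vp E_\beta$. Each iterate is even and nonincreasing
in $|x|$, because convolution with $\Phi$ preserves this property. The
limit is therefore a centered solution, which is classical for $t>0$ by
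parabolic regularity. It satisfies $u\ge\vp E_\alpha$ and
$v\ge\vp E_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
In each of the three problems the heat semigroup preserves the cone of
nonnegative even functions that are nonincreasing in $|x|$. So do the maps
$f\mapsto f^p$ and $f\mapsto f^q$. Since $p,q\ge1$, the solution is unique
and is obtained locally in time by Picard iteration. Hence it remains in
this cone and is centered. The conclusions follow from Theorem \ref{thm2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHV} D. Andreucci, M. A. Herrero and J. J. L. Vel\'azquez,
Liouville theorems and blow up behaviour in semilinear reaction diffusion
systems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 1--53.

\bibitem{D} K. Deng, Blow-up rates for parabolic systems, Z. Angew. Math.
Phys. 47 (1996), 132--143.

\bibitem{EH} M. Escobedo and M. A. Herrero, Boundedness and blow up for a
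semilinear reaction-diffusion system, J. Differential Equations 89 (1991),
176--202.

\bibitem{GT} M. Ghergu and S. D. Taliaferro, Pointwise bounds and blow-up
for systems of semilinear parabolic inequalities and nonlinear heat
potential estimates, arXiv:1504.04841.

\bibitem{GPWY} Y. Guo, S. Peng, W. Wang and T. Yuan, The parabolic
Lane--Emden conjecture for $n\ge6$, arXiv:2612.25960.

\bibitem{K} S. Kaplan, On the growth of solutions of quasi-linear parabolic
equations, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{NNP} Q. A. Ng\^o, V. H. Nguyen and Q. H. Phan, A pointwise
inequality for a biharmonic equation with negative exponent and related
problems, Nonlinearity 31 (2018), 5484--5499.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and
decay estimates in superlinear problems via Liouville-type theorems. Part
II: parabolic equations, Indiana Univ. Math. J. 56 (2007), 879--908.

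\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear
parabolic problems, Duke Math. J. 170 (2021), 1113--1136.

\bibitem{S1} Ph. Souplet, The proof of the Lane--Emden conjecture in four
space dimensions, Adv. Math. 221 (2009), 1409--1427.

\bibitem{S2} Ph. Souplet, Single-point blow-up for a semilinear parabolic
system, J. Eur. Math. Soc. 11 (2009), 169--188.

\bibitem{T} S. D. Taliaferro, Blow-up of solutions of nonlinear parabolic
inequalities, Trans. Amer. Math. Soc. 361 (2009), 3289--3302.

\bibitem{Z} H. Zaag, A Liouville theorem and blowup behavior for a
vector-valued nonlinear heat equation with no gradient structure, Comm.
Pure Appl. Math. 54 (2001), 107--133.

\end{thebibliography}

\end{document}
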